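\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\gc}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eq}{\mathcal{EQ}}
\newcommand{\gK}{\mathbf{K}}
\newcommand{\gL}{\mathbf{L}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\csp}{\equiv_{\mathrm{csp}}}
\DeclareMathOperator{\tr}{tr}

\title{The Converse of the Quantum Holant Theorem\\ and the Role of Conjugate Closure}
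\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Young~\cite{CY} proved that two conjugate closed sets of constraint functions agree on all planar \#CSP instances exactly when they are quantum isomorphic. We extend this theorem from \#CSP to all planar Holant problems, with quantum orthogonal matrices in place of quantum permutation matrices. This proves a conjecture of Young~\cite{Young}. The same construction gives an algebraic version over every field, for sets with no vanishing gadget.

We then determine when conjugate closure can be dropped. The \#CSP theorem holds for all complex-valued constraint functions on a domain of size $q$ if and only if $q\le 4$, and for all those of arity at most $n$ if and only if $n\le2$. For planar Holant with arbitrary complex signatures, the converse holds up to orbit closure on the Boolean domain, and fails even up to orbit closure on every larger domain.
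\end{abstract}

\section{Introduction}

\paragraph*{Planar \#CSP and Holant.}
A \emph{signature} is a function $[q]^n\to\CC$. Place signatures from a set $\fc$ on the vertices of a multigraph, and regard the edges as variables. Summing the product of the signatures over all assignments gives the \emph{Holant value} of this \emph{signature grid}. When the set $\eq$ of equality signatures is also available, these sums are the partition functions of \#CSP$(\fc)$, and they include graph homomorphism counts. Two sets $\fc$ and $\gc$ are \emph{indistinguishable} on a class of grids if exchanging $\fc$ for $\gc$ changes the value of no grid in the class. By Valiant's Holant theorem~\cite{Valiant}, sets that differ by an orthogonal change of basis are indistinguishable on all grids. An indistinguishability theorem is a converse to a statement of this kind.

\paragraph*{Classical and Quantum Converses.}
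Without a planarity restriction, such converses are well understood. Lov\'asz~\cite{Lovasz} showed that homomorphism counts determine a graph, and Young~\cite{YoungCSP} extended this to \#CSP over any field of characteristic zero. Young~\cite{Young} also showed that indistinguishable real signature sets differ by a real orthogonal matrix. Over $\CC$ this fails, because a nonzero signature such as $(1,i)$ can give value $0$ on every grid. Cai and Young~\cite{CYvan} found two substitutes: indistinguishable finite sets have intersecting orbit closures, and indistinguishable sets with no vanishing gadget lie in one orbit.

On planar grids the transforming matrix may have noncommuting entries. Man\v{c}inska and Roberson~\cite{MR} proved that two graphs have the same homomorphism counts from planar graphs exactly when they are \emph{quantum isomorphic}~\cite{Atserias,LMR}, that is, related by a quantum permutation matrix. Cai and Young~\cite{CY} extended this to planar \#CSP with conjugate closed sets of constraint functions of any arity. Seppelt and Spitzer~\cite{SS} gave versions for graphs and each orthogonal easy quantum group. The proofs in~\cite{MR,CY} use the orbits of a quantum permutation group on the domain, which are not available without $\eq$. Young~\cite[Conjecture 6.1]{Young} conjectured that the theorem nevertheless extends to planar Holant with real signatures, using quantum orthogonal matrices.

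\paragraph*{Our Results.}
We first prove this conjecture. The main theorem of~\cite{CY} is the case in which both sets contain $\eq$.

\begin{theorem*}[Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, informal]
Two real-valued, or conjugate closed, signature sets are indistinguishable on planar grids if and only if a quantum orthogonal matrix transforms one into the other.
\end{theorem*}

The sets may be infinite. Theorem~\ref{thm:field} gives a version over any field, of any characteristic, for sets with no vanishing gadget.

One would like to have no hypothesis on the signatures. The classical results suggest two such statements. The first is that the planar \#CSP theorem holds for all complex constraint functions, as the classical \#CSP theorem does. The second is that the planar Holant theorem holds for all complex signatures up to orbit closure. We decide both statements for every domain size.

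\begin{theorem*}[Theorems~\ref{thm:csp} and~\ref{thm:holant}, informal]
For arbitrary complex-valued signatures on a domain of size $q$, planar \#CSP indistinguishability coincides with quantum isomorphism if and only if $q\le4$. Planar Holant indistinguishability coincides with quantum orthogonal equivalence up to orbit closure for $q=2$, and for no $q\ge3$.
\end{theorem*}

Section~\ref{sec:forward} proves the easy direction of the first theorem. In Section~\ref{sec:converse} we obtain the converse by writing down a linear functional on noncommutative polynomials which annihilates the required relations, and proving that it is positive. The resulting algebra is the \emph{linking algebra} of a monoidal equivalence, due to Ulbrich and Schauenburg~\cite{Ulbrich,Schauenburg} in the algebraic setting and to Bichon, De Rijdt and Vaes~\cite{BDV} in the $C^*$ setting. Brannan et al.~\cite{Brannan} connected it with quantum isomorphism, and Gromada~\cite{Gromada} observed, in work on Hadamard matrices and graphs, that it is enough to compare closed diagrams. We follow this route, with direct proofs that need no quantum group theory.

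Section~\ref{sec:small} treats small domains. There planar gadgets can imitate enough crossings to bring in classical invariant theory, and we use it to construct the conjugate of a signature from the signature itself. In Section~\ref{sec:large} we use Euler's formula to construct, on all larger domains, sets which vanish on every planar instance and yet have closed quantum orbits.

\section{Preliminaries}

We work over a field $\KK$, which is $\CC$ unless stated otherwise. The reversal of a tuple $\vx$ is $\vx^{\rev}$, the conjugate transpose of a matrix $M$ is $M^*$, and $[P]$ is the indicator of a statement $P$.

\subsection{Signatures, gadgets and signature matrices}

\begin{definition}[Signature, $F^{m,d}$, $F^\top$, $F^\dagger$]
A \emph{signature} of arity $n\ge1$ is a function $F:[q]^n\to\KK$. We write $f$ for its column vector of values. For $m+d=n$, the matrix $F^{m,d}$ has entries $F^{m,d}_{\vx,\vy}=F(\vx,\vy^{\rev})$. Put $F^\top(\vx)=F(\vx^{\rev})$ and, over $\CC$, put $F^\dagger=\overline{F^\top}$.
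\end{definition}

Thus $(F^\dagger)^{d,m}=(F^{m,d})^*$. We write $\delta_j$ for the unary indicator of $j$, $E_n$ for the $n$-ary equality, and $\eq=\{E_n\mid n\ge1\}$. A \emph{signature set} is an indexed family $\fc=(F_i)$, possibly infinite, and unions are disjoint unions of families. Sets $\fc$ and $\gc$ are \emph{compatible} if they have the same domain and index set, and $F_i$ and $G_i$ have the same arity for all $i$. All pairs of sets below are compatible. A set of zero signatures is denoted by $0$.

\begin{definition}[Gadget, $M_\fc(\gK)$, $C_\fc(m,d)$]
An \emph{$(m,d)$-gadget} $\gK$ is a multigraph drawn in a rectangle without crossings, with $m$ dangling ends on the left side and $d$ on the right. Vertexless wires and loops are allowed. Each vertex carries an index $i$, and its edges, read counterclockwise from a marked one, are the inputs of $F_i$. Fix the left ends to $\vx$ and the right ends to $\vy$, both from top to bottom. Then $M_\fc(\gK)_{\vx,\vy}$ is the sum, over all consistent assignments of elements of $[q]$ to the edges, of the product of the signatures at the vertices.

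A \emph{planar grid} is a $(0,0)$-gadget, and a \emph{quantum gadget} is a formal linear combination of $(m,d)$-gadgets. We extend $M_\fc$ linearly and write $C_\fc(m,d)$ for its image. The \emph{signature} of a quantum $(n,0)$-gadget $\gK$ is the one with vector $M_\fc(\gK)$.
\end{definition}

Joining gadgets side by side, written $\gK\circ\gL$, multiplies their matrices. Stacking them, written $\gK\otimes\gL$, gives the Kronecker product. \emph{Bending} dangling edges around a gadget gives bijections between the $C_\fc(m,d)$ with $m+d$ fixed, which only rearrange matrix entries. In particular, we can rotate the inputs of a signature cyclically.

\begin{definition}[$\equiv$, $\csp$]
Write $\fc\equiv\gc$ if $M_\fc(\Omega)=M_\gc(\Omega)$ for every planar grid $\Omega$. Write $\fc\csp\gc$ if $\fc\cup\eq\equiv\gc\cup\eq$.
\end{definition}

Merging adjacent equality vertices, and inserting $E_2$ between adjacent vertices from $\fc$, turns a planar grid over $\fc\cup\eq$ into a planar \#CSP$(\fc)$ instance with the same value. The equality vertices become its variables. So $\csp$ means agreement on all planar \#CSP instances.

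In~\cite{CY}, the inputs of each vertex may run in either direction. A clockwise $F$ is a counterclockwise $F^\top$, so that convention gives the relation $\fc\cup\fc^\top\equiv\gc\cup\gc^\top$, which we call \emph{two-sided} indistinguishability. Our positive results cover it by taking $\fc\cup\fc^\top$ as the set, and our counterexamples work in both conventions.

\begin{definition}[Realizable, nonvanishing]
A pair of signatures $(S,S')$ is \emph{realizable} from $(\fc,\gc)$ if a single quantum gadget has signature $S$ over $\fc$ and $S'$ over $\gc$. A set $\fc$ is \emph{nonvanishing} if for every $n$ and every nonzero $v\in C_\fc(n,0)$ there is $\ell\in C_\fc(0,n)$ with $\ell v\ne0$.
\end{definition}

If $\fc\equiv\gc$, then adjoining realizable pairs preserves $\equiv$: substitute the quantum gadgets for the new vertices and expand. Nonvanishing is the planar form of the quantum-nonvanishing condition of~\cite{CYvan}.

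\subsection{Quantum orthogonal matrices}

For a matrix $\U=(u_{xy})$ over a unital algebra and $\vx,\vy\in[q]^n$, put $u_{\vx,\vy}=u_{x_1y_1}\cdots u_{x_ny_n}$. These are the entries of $\U^{\otimes n}$, and $\U^{\otimes 0}=1$. We identify scalars with multiples of the unit.

\begin{definition}[Quantum orthogonal matrix, $\U\fc=\gc$, $\cong_{qc}$]
Let $\U$ be a $q\times q$ matrix over a nonzero unital $\KK$-algebra. It is an \emph{algebraic quantum orthogonal matrix} if $\U\U^\top=\U^\top\U=I$. It is an \emph{algebraic quantum permutation matrix} if its rows and columns sum to $1$ and
\begin{equation}\label{eq:perm}
u_{xy}u_{x'y}=[x=x']\,u_{xy},\qquad u_{xy}u_{xy'}=[y=y']\,u_{xy}.
\end{equation}
We drop the word ``algebraic'' when the entries are self-adjoint elements of a $C^*$-algebra.

Write $\U\fc=\gc$ if $\U^{\otimes n_i}f_i=g_i$ for all $i$, where $n_i$ is the arity of $F_i$. The sets are \emph{quantum isomorphic}, $\fc\cong_{qc}\gc$, if $\U\fc=\gc$ for a quantum permutation matrix $\U$.
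\end{definition}

If $\U$ is an algebraic quantum orthogonal matrix, then $\U^{\otimes n}$ is invertible. The $(\vy,\vx)$ entry of its inverse is $u_{\vx^{\rev},\vy^{\rev}}$.

\subsection{Statement of the results}

\begin{theorem}\label{thm:main}
Let $\fc$ and $\gc$ be sets of complex-valued signatures. There is a quantum orthogonal matrix $\U$ with $\U\fc=\gc$ if and only if $\fc\cup\fc^\dagger\equiv\gc\cup\gc^\dagger$. In that case $\U$ can be chosen over a $C^*$-algebra with a faithful tracial state.
\end{theorem}

Call $\fc$ and $\gc$ \emph{conjugate closed} if for every $i$ there is $j$ with $F_j=\overline{F_i}$ and $G_j=\overline{G_i}$. Real-valued sets are conjugate closed.

\begin{corollary}\label{cor:main}
\begin{enumerate}[label=(\alph*)]
\item Conjugate closed sets $\fc$ and $\gc$ are two-sided indistinguishable if and only if $\U\fc=\gc$ for a quantum orthogonal matrix $\U$.
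\item Arbitrary complex-valued sets satisfy $\fc\cong_{qc}\gc$ if and only if $\fc\cup\fc^\dagger\csp\gc\cup\gc^\dagger$.
\end{enumerate}
\end{corollary}

Part (a) for real-valued sets is Young's conjecture. Part (b) for conjugate closed sets is \cite[Theorem 1]{CY}.

\begin{theorem}\label{thm:field}
Let $\fc$ and $\gc$ be signature sets over any field, with $\fc$ nonvanishing. There is an algebraic quantum orthogonal matrix $\U$ with $\U\fc=\gc$ if and only if $\gc$ is nonvanishing and $\fc\equiv\gc$.
\end{theorem}

\begin{theorem}\label{thm:csp}
\begin{enumerate}[label=(\alph*)]
\item Let $\fc$ and $\gc$ be arbitrary complex-valued sets. If $q\le4$, or if all arities are at most $2$, then $\fc\csp\gc$ if and only if $\fc\cong_{qc}\gc$.
\item For every $q\ge5$ there is a finite set $\fc\ne0$ with $\fc\csp0$, such that every algebraic quantum permutation matrix that maps $\fc$ to a scalar-valued set is an ordinary permutation matrix.
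\item For $q=18$ there is a nonzero ternary signature $F$ with $\{F\}\csp0$.
\end{enumerate}
\end{theorem}

By the invertibility of $\U^{\otimes n}$, no nonzero set can be transformed into $0$. So (b) and (c) show that both bounds in (a) are optimal. The orbit in (b) is finite, so taking its closure does not help.

The \emph{quantum orbit} of a finite complex-valued set $\fc$ consists of all scalar-valued sets $\gc$ such that $\U\fc=\gc$ for some algebraic quantum orthogonal $\U$. It contains the orbit of $\fc$ under the complex orthogonal group $O_q(\CC)$. Closures are taken in the Euclidean topology.

\begin{theorem}\label{thm:holant}
\begin{enumerate}[label=(\alph*)]
\item Let $\fc$ and $\gc$ be arbitrary finite complex-valued sets with $q=2$. Then $\fc\equiv\gc$ if and only if $\U\fc'=\gc'$ for some quantum orthogonal matrix $\U$ and some $\fc'$ and $\gc'$ in the closures of $O_2(\CC)\fc$ and $O_2(\CC)\gc$, respectively.
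\item For every $q\ge3$ there is a finite set $\fc$ with $\fc\equiv0$ whose quantum orbit is closed and does not contain $0$.
\end{enumerate}
\end{theorem}

\section{The Quantum Holant Theorem}\label{sec:forward}

The first lemma is the quantum Holant theorem of~\cite{CY}, stated for gadgets. As noted in~\cite{Young}, its proof uses only orthogonality.

\begin{lemma}\label{lem:forward}
Let $\U$ be an algebraic quantum orthogonal matrix with $\U\fc=\gc$. Then
\begin{equation}\label{eq:intertwine}
\U^{\otimes m}M_\fc(\gK)=M_\gc(\gK)\,\U^{\otimes d}
\end{equation}
for every quantum $(m,d)$-gadget $\gK$. In particular, $\fc\equiv\gc$.
\end{lemma}

\begin{proof}
Deform a gadget so that the edges at each vertex leave to the left with the first input on top. Put the drawing in general position and sweep a vertical line across it. This writes the gadget as a composition of layers. Each layer consists of parallel wires above and below one piece, which is a vertex, a wire with both ends on the left, or a wire with both ends on the right. For these three pieces, \eqref{eq:intertwine} reads $\U^{\otimes n_i}f_i=g_i$, $\U\U^\top=I$, and $\U^\top\U=I$, respectively. Since signature matrices have scalar entries, \eqref{eq:intertwine} survives adding parallel wires. It also survives composition and linear combination. For $m=d=0$ it is an equality of scalars in a nonzero algebra.
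\end{proof}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item A matrix $\U$ is an algebraic quantum permutation matrix if and only if it is an algebraic quantum orthogonal matrix with $\U\eq=\eq$.
\item If $\U$ is a quantum orthogonal matrix with $\U\fc=\gc$, then $\U\fc^\dagger=\gc^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The relations \eqref{eq:perm} and the row and column sums give orthogonality and $\sum_yu_{x_1y}\cdots u_{x_ny}=E_n(\vx)$. Conversely, \eqref{eq:intertwine} for $E_3^{2,1}$ and $E_3^{1,2}$ is \eqref{eq:perm}. For $E_1^{1,0}$ and $E_1^{0,1}$ it gives the row and column sums.

(b) Take the adjoint of $\sum_\vy u_{\vx,\vy}F(\vy)=G(\vx)$, using $u_{\vx,\vy}^*=u_{\vx^{\rev},\vy^{\rev}}$.
\end{proof}

These lemmas give the ``only if'' direction of Theorem~\ref{thm:main}. They also reduce Corollary~\ref{cor:main} to that theorem. For part (a), the pairs $(F_i^\dagger,G_i^\dagger)$ of conjugate closed sets are exactly the pairs $(F_j^\top,G_j^\top)$. For part (b), apply the theorem to $\fc\cup\eq$ and $\gc\cup\eq$, noting that $E_n^\dagger=E_n$.

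\section{Planar Holant Equivalence Implies Quantum Equivalence}\label{sec:converse}

\subsection{The linking functional}

In this subsection $\KK$ is arbitrary. We first solve \eqref{eq:intertwine} with scalar matrices $T_n$ in place of the tensor powers $\U^{\otimes n}$.

\begin{lemma}\label{lem:T}
Let $\fc$ and $\gc$ be nonvanishing with $\fc\equiv\gc$. For each $n\ge0$ there is a unique linear map $T_n:\KK^{q^n}\to C_\gc(n,0)$ such that
\begin{equation}\label{eq:T}
M_\gc(\gL)\,T_n=M_\fc(\gL)\quad\text{for every quantum $(0,n)$-gadget $\gL$.}
\end{equation}
Moreover $T_0=1$, and $T_mM_\fc(\gK)=M_\gc(\gK)T_d$ for every $(m,d)$-gadget $\gK$.
\end{lemma}

\begin{proof}
Bending shows that $C_\fc(0,n)$ and $C_\fc(n,0)$ have equal dimension. Since $\fc$ is nonvanishing, the pairing between them is perfect. The same holds for $\gc$.

Suppose $M_\gc(\gL)=0$. Then $M_\fc(\gL\circ\gK)=M_\gc(\gL\circ\gK)=0$ for every $(n,0)$-gadget $\gK$, so $M_\fc(\gL)=0$. Hence for each $v\in\KK^{q^n}$, the rule $M_\gc(\gL)\mapsto M_\fc(\gL)v$ is a well-defined linear functional on $C_\gc(0,n)$. It is represented by a unique vector $T_nv\in C_\gc(n,0)$. This proves existence and uniqueness, and the empty gadget shows $T_0=1$.

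Finally, $T_mM_\fc(\gK)v$ and $M_\gc(\gK)T_dv$ both lie in $C_\gc(m,0)$. For every $(0,m)$-gadget $\gL$, two uses of \eqref{eq:T} give
\[
M_\gc(\gL)\,T_mM_\fc(\gK)v=M_\fc(\gL\circ\gK)v=M_\gc(\gL)\,M_\gc(\gK)T_dv .
\]
The two vectors are therefore equal.
\end{proof}

Let $\mathfrak A$ be the free unital algebra on $q^2$ generators $u_{xy}$, and put $\U=(u_{xy})$. The monomials $u_{\vx,\vy}$ form a basis of $\mathfrak A$. Under the hypotheses of Lemma~\ref{lem:T}, define a linear functional on $\mathfrak A$ by
\[
h(u_{\vx,\vy})=(T_n)_{\vx,\vy}\qquad(\vx,\vy\in[q]^n).
\]
Let $\mathfrak J$ be the linear span of the entries of all matrices $\U^{\otimes m}M_\fc(\gK)-M_\gc(\gK)\U^{\otimes d}$, where $\gK$ ranges over all gadgets.

\begin{lemma}\label{lem:h}
The space $\mathfrak J$ is a two-sided ideal, $h(\mathfrak J)=0$, and $h(1)=1$. Modulo $\mathfrak J$ we have $\U\U^\top=\U^\top\U=I$ and $\U\fc=\gc$.
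\end{lemma}

\begin{proof}
Multiply an entry belonging to $\gK$ by monomials of degree $r$ on the left and degree $t$ on the right. The result is an entry belonging to the gadget obtained by adding $r$ wires above $\gK$ and $t$ below. So $\mathfrak J$ is an ideal. Applying $h$ entrywise to the matrix belonging to $\gK$ gives $T_mM_\fc(\gK)-M_\gc(\gK)T_d=0$, and $h(1)=T_0=1$. The last assertion comes from the three pieces in the proof of Lemma~\ref{lem:forward}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
If $\gc$ is nonvanishing and $\fc\equiv\gc$, then Lemma~\ref{lem:h} shows that $\mathfrak A/\mathfrak J\neq0$ and that the image of $\U$ is the required matrix.

Conversely, suppose $\U\fc=\gc$. Lemma~\ref{lem:forward} gives $\fc\equiv\gc$. If a quantum $(n,0)$-gadget has $M_\gc(\gK)\ne0$, then $M_\fc(\gK)\ne0$ by \eqref{eq:intertwine}. So some $\gL$ has $M_\gc(\gL\circ\gK)=M_\fc(\gL\circ\gK)\ne0$, and $\gc$ is nonvanishing.
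\end{proof}

\subsection{Positivity}

Now let $\KK=\CC$ and assume $\fc\cup\fc^\dagger\equiv\gc\cup\gc^\dagger$. Rename these two unions $\fc$ and $\gc$. For a quantum gadget $\gK$, form $\gK^\dagger$ by reflecting it left to right, replacing each signature $F$ by $F^\dagger$, and conjugating the coefficients. Then $M_\fc(\gK^\dagger)=M_\fc(\gK)^*$, and likewise for $\gc$. Since $v^*v>0$ for $v\neq0$, both sets are nonvanishing, so $h$ is defined.

Give matrices the inner product $\tr(M^*M')$. Joining the left ends of a gadget to its right ends by nested wires computes its trace and preserves planarity. Hence $\tr M_\fc(\gK^\dagger\circ\gK)=\tr M_\gc(\gK^\dagger\circ\gK)$, and
\[
\theta:M_\fc(\gK)\longmapsto M_\gc(\gK)
\]
is a well-defined linear isometry on each $C_\fc(m,d)$. It respects products, adjoints and bending. Make $\mathfrak A$ a $*$-algebra by declaring the generators self-adjoint.

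\begin{lemma}\label{lem:pos}
For all $a,a'\in\mathfrak A$ we have $h(aa')=h(a'a)$ and $h(a^*a)\ge0$.
\end{lemma}

\begin{proof}
Let $b$ range over an orthonormal basis of $C_\fc(n,0)$. The matrix $\sum_b\theta(b)b^*$ has range in $C_\gc(n,0)$. It satisfies \eqref{eq:T}, because
\[
M_\gc(\gL)\sum_b\theta(b)b^*=M_\fc(\gL)\sum_bbb^*=M_\fc(\gL),
\]
where the last step uses $M_\fc(\gL)^*\in C_\fc(n,0)$. So it equals $T_n$, and
\begin{equation}\label{eq:wein}
h(u_{\vx,\vy})=\sum_b\theta(b)_{\vx}\,\overline{b_{\vy}}.
\end{equation}
Cyclic rotation maps one orthonormal basis to another and commutes with $\theta$. Therefore \eqref{eq:wein} is unchanged when $\vx$ and $\vy$ are rotated together, which proves $h(aa')=h(a'a)$.

Write $a=\sum\overline{e_{\vx,\vy}}\,u_{\vx,\vy}$, with monomials of degree at most $N$. Regard $e$ as a block diagonal matrix on $\bigoplus_{n\le N}\CC^{q^n}$. The space $\mathcal B=\bigoplus_{m,d\le N}C_\fc(m,d)$ is a unital $*$-algebra of block matrices on this direct sum, and $\theta$ is a $*$-homomorphism on $\mathcal B$.

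We have $u_{\vx,\vy}^*u_{\vx',\vy'}=u_{\vx^{\rev}\vx',\,\vy^{\rev}\vy'}$. Apply \eqref{eq:wein} to this monomial, and bend the edges carrying $\vx^{\rev}$ and $\vy^{\rev}$ over the top of the gadget to the right side. This gives
\[
h(u_{\vx,\vy}^*u_{\vx',\vy'})=\sum_b\theta(b)_{\vx',\vx}\,\overline{b_{\vy',\vy}},
\qquad\text{and hence}\qquad
h(a^*a)=\sum_b\tr\big(e^*\theta(b)\,e\,b^*\big).
\]
Here $b$ ranges over an orthonormal basis of $\mathcal B$, and the sums do not depend on which one.

A finite-dimensional $C^*$-algebra is a direct sum of full matrix algebras. Let $p^\lambda_{jk}$ be matrix units for the summand $\lambda$ of $\mathcal B$, and put $d_\lambda=\tr p^\lambda_{11}>0$. The elements $d_\lambda^{-1/2}p^\lambda_{jk}$ form an orthonormal basis. With $z_\lambda=\sum_k\theta(p^\lambda_{1k})\,e\,p^\lambda_{k1}$, we get
\[
h(a^*a)=\sum_\lambda\frac1{d_\lambda}\sum_{j,k}\tr\big(e^*\theta(p^\lambda_{jk})\,e\,p^\lambda_{kj}\big)
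=\sum_\lambda\frac{\tr(z_\lambda^*z_\lambda)}{d_\lambda}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pos}, $h(a^*a')$ is a positive semidefinite Hermitian form on $\mathfrak A$. Let $\mathcal H$ be the Hilbert space obtained by dividing out its null space and completing. The class $\psi$ of $1$ is a unit vector, so $\mathcal H\ne0$. Since $\sum_xu_{xy}^2-1\in\mathfrak J$, Lemma~\ref{lem:h} gives $\sum_x\|u_{xy}a\|^2=\|a\|^2$ for all $a\in\mathfrak A$. So left multiplication by $u_{xy}$ defines a contraction on $\mathcal H$, which is self-adjoint. Every element of $\mathfrak J$ acts as zero, because $\mathfrak J$ is an ideal annihilated by $h$. These operators therefore form a quantum orthogonal matrix with $\U\fc=\gc$.

On the $C^*$-algebra they generate, the vector state of $\psi$ extends $h$ and is tracial by continuity. If $a\psi=0$, then $\|ab\psi\|^2=h(bb^*a^*a)=0$ for all $b$, so $a=0$. Thus the state is faithful.
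\end{proof}

\begin{remark}
The functional $h$ is the invariant state on the linking algebra of~\cite{BDV}, and \eqref{eq:wein} is a form of the Weingarten formula~\cite{BC}. Once $\theta$ has been constructed, the existence of $\U$ can also be deduced from~\cite{BDV} and Tannaka--Krein duality.
\end{remark}

\section{Removing Conjugate Closure on Small Domains}\label{sec:small}

By Theorem~\ref{thm:main}, indistinguishable sets are quantum orthogonally equivalent as soon as every pair $(F_i^\dagger,G_i^\dagger)$ is realizable. In this section we realize these pairs.

\subsection{Critical vectors}

Let $H$ be $O_4(\CC)$ or $GL_2(\CC)$. Let $H_c$ be its maximal compact subgroup $O_4(\RR)$ or $U(2)$, and let $\mathfrak h$ be the Lie algebra of $H$. The group $O_4(\CC)$ acts on signatures of domain size $4$ by acting on each input. A matrix $g\in GL_2(\CC)$ acts on Boolean signatures of even arity by $g$ on the odd-numbered inputs and $(g^{\top})^{-1}$ on the even-numbered inputs.

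Let $W$ be a finite direct sum of such spaces of signatures, with the standard inner product. The group $H_c$ acts unitarily on $W$ and commutes with the conjugate-linear map $\dagger$, applied to each summand. Call $X\in W$ \emph{critical} if $\langle A\cdot X,X\rangle=0$ for all $A\in\mathfrak h$. We use three classical results.

\begin{enumerate}[label=(I\arabic*)]
\item The $H$-orbit of a critical vector is Zariski closed (Kempf and Ness~\cite{KN}).
\item Distinct closed $H$-orbits are separated by an $H$-invariant polynomial~\cite[Chapter 1]{MFK}.
\item The $H$-invariant tensors are spanned by products of copies of $E_2$ which pair up the inputs. For $GL_2(\CC)$, each odd input is paired with an even one (the first fundamental theorem~\cite[Section 5.3]{GW}).
\end{enumerate}

By polarization, (I3) has the following consequence. Every invariant polynomial on $W$, and every component of an equivariant polynomial map $W\to W$, is a linear combination of \emph{networks}. A network takes a tensor product of components of its argument and copies of $E_2$, permutes the inputs, and contracts some adjacent pairs of inputs. For $GL_2(\CC)$, only permutations preserving the parity of positions are needed.

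The next lemma is a standard application of Kempf--Ness theory, which Regts~\cite{Regts} also used for edge-coloring models.

\begin{lemma}\label{lem:KN}
Let $X,Y\in W$ be critical, and suppose every $H$-invariant polynomial takes the same value on $X$ and $Y$. Then there is an $H$-equivariant polynomial map $P:W\to W$ with $P(X)=X^\dagger$ and $P(Y)=Y^\dagger$.
\end{lemma}

\begin{proof}
We claim that $gX^\dagger=(gX)^\dagger$ whenever $g\in H$ and $gX$ is critical. Take the polar decomposition $g=ke^A$, where $k\in H_c$ and $iA$ is in the Lie algebra of $H_c$. Then $A$ acts on $W$ as a Hermitian operator which anticommutes with $\dagger$. Put $\varphi(t)=\|e^{tA}X\|^2$. Both $X$ and $e^AX=k^{-1}gX$ are critical, so $\varphi'(0)=\varphi'(1)=0$. Since $\varphi''(t)=4\|Ae^{tA}X\|^2$, this forces $A\cdot X=0$. Hence $A\cdot X^\dagger=0$, and $gX^\dagger=kX^\dagger=(kX)^\dagger=(gX)^\dagger$.

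In particular, the stabilizer of $X$ fixes $X^\dagger$. So $gX\mapsto gX^\dagger$ is a well-defined regular map on the orbit $HX$. By (I1) it extends to a polynomial map $W\to W$. Averaging over $H_c$, which is Zariski dense in $H$, makes the extension $H$-equivariant without changing it on $HX$. Call the result $P$. By (I1) and (I2), $Y=gX$ for some $g\in H$, so $P(Y)=gX^\dagger=Y^\dagger$.
\end{proof}

\subsection{Planar \#CSP on at most four values}

We begin with $q=4$, and identify the domain with $\ZZ_2^2$. Our use of Pauli matrices is the twist by which Banica and Bichon~\cite{BB} relate the quantum symmetric group $S_4^+$ to $SO_3$.

\begin{lemma}\label{lem:four}
If $q=4$ and $\{F\}\csp\{G\}$, then $(F^\dagger,G^\dagger)$ is realizable from $(\{F\}\cup\eq,\{G\}\cup\eq)$.
\end{lemma}

\begin{proof}
Transform all signatures by the real orthogonal matrix $\big(\frac12(-1)^{a\cdot b}\big)_{a,b\in\ZZ_2^2}$. By Lemmas~\ref{lem:forward} and~\ref{lem:basic}(b), this does not affect the statement. It turns $E_1$ into $2\delta_0$ and $E_3$ into $\frac12[a+b+c=0]$.

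\emph{Step 1: a signed crossing.}
Let $\beta(a,b)=(-1)^{a_1b_2+a_2b_1}$. This bicharacter equals $-1$ exactly when $a$ and $b$ are distinct and nonzero. Define $\tau(a,b,c,d)=\beta(a,b)[a=c][b=d]$. Then
\begin{align*}
\tau(a,b,c,d)={}&[a=c=0][b=d]+[b=d=0][a=c]-[a=b=c=d=0]\\
&+[a,b,c,d\ne0]\,\big([a=d][b=c]-[a+b=c+d\ne0]\big).
\end{align*}
Indeed, the first line accounts for the inputs containing a zero. For nonzero inputs, $a+b=c+d\ne0$ holds exactly when $a\neq b$ and $\{a,b\}=\{c,d\}$, which gives the second line.

Each term is the signature of a planar quantum gadget built from $\delta_0$ and $[a+b+c=0]$, since the matrix $I-\delta_0\delta_0^\top$ restricts a wire to nonzero values. So $\tau$ is available.

\emph{Step 2: balanced parts.}
For a tuple $\vw$ put $|\vw|=\sum_jw_j\in\ZZ_2^2$. Let $F_a$ agree with $F$ where $|\vw|=a$ and be zero elsewhere. Call a signature \emph{balanced} if it is supported on $|\vw|=0$.

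Surround a gadget with a closed wire which crosses each dangling edge once, and place $\tau$ at each crossing. This multiplies the value at $\vw$ by $\sum_b\beta(|\vw|,b)=4\,[\,|\vw|=0\,]$. Applying this to $F\otimes F$ and $G\otimes G$ realizes the balanced pair
\[
S=\sum_aF_a\otimes F_a,\qquad S'=\sum_aG_a\otimes G_a.
\]

\emph{Step 3: realizing $(S^\dagger,S'^\dagger)$.}
Let $\sigma_0=I$, and let $\sigma_a$ for $a\ne0$ be the three Pauli matrices. They are Hermitian, and satisfy $\sigma_a^2=I$ and $\sigma_a\sigma_b=\beta(a,b)\sigma_b\sigma_a$. If $|\vw|=0$, then $\sigma_{w_1}\cdots\sigma_{w_k}=\lambda(\vw)I$ for a scalar $\lambda(\vw)$ of modulus $1$. On balanced signatures, define the bijection $(\Theta R)(\vw)=\lambda(\vw)R(\vw)$. It has the following properties.
\begin{itemize}
\item It respects tensor products, because $\lambda(\vw\vw')=\lambda(\vw)\lambda(\vw')$.
\item It fixes $E_2$ and commutes with contracting adjacent inputs, because $\sigma_a^2=I$.
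\item Attaching $\tau$ to two adjacent inputs of $R$ corresponds to exchanging those inputs of $\Theta R$, because $\sigma_a\sigma_b=\beta(a,b)\sigma_b\sigma_a$.
\item It commutes with $\dagger$, because $\lambda(\vw^{\rev})=\overline{\lambda(\vw)}$.
\end{itemize}
By the first three properties, for every network $\mathcal N$ there is a planar quantum gadget whose signature over any balanced $R$ of the relevant arity is $\Theta^{-1}\mathcal N(\Theta R)$. Hence, by (I3) and indistinguishability, all $O_4(\CC)$-invariant polynomials agree on $\Theta S$ and $\Theta S'$.

Every balanced $R$ is critical. Indeed, an antisymmetric matrix $A$ has zero diagonal, so $A\cdot R$ is supported on tuples which differ from a balanced tuple in exactly one place, and these are not balanced. Lemma~\ref{lem:KN} now gives a linear combination of networks sending $\Theta S$ to $\Theta(S^\dagger)$ and $\Theta S'$ to $\Theta(S'^\dagger)$. The corresponding planar quantum gadget realizes $(S^\dagger,S'^\dagger)$.

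\emph{Step 4: extracting $F^\dagger$.}
Let $n$ be the arity of $F$, and let $v_a$ and $w_a$ be the vectors of $F_a$ and $F_a^\dagger$. The $v_a$ have disjoint supports, as do the $w_a$, and $\|v_a\|=\|w_a\|$. The matrices
\[
D=S^{n,n}=\sum_av_aw_a^*\qquad\text{and}\qquad D^*=(S^\dagger)^{n,n}
\]
belong to quantum gadgets, by Steps 2 and 3. They satisfy $D^*v_a=\|v_a\|^2w_a$ and $DD^*v_a=\|v_a\|^4v_a$. Choose a polynomial $p$ with $p(t^4)=t^{-2}$ whenever $t$ is a nonzero norm $\|F_a\|$ or $\|G_a\|$. Then
\[
D^*p(DD^*)f=\sum_aw_a,
\]
which is the vector of $F^\dagger$. By the choice of $p$, the same quantum gadget has signature $G^\dagger$ over $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}(a)]
Lemmas~\ref{lem:forward} and~\ref{lem:basic} show that $\fc\cong_{qc}\gc$ implies $\fc\csp\gc$. Assume $\fc\csp\gc$. If $q=4$, then Lemma~\ref{lem:four} lets us adjoin every pair $(F_i^\dagger,G_i^\dagger)$, and Corollary~\ref{cor:main}(b) gives $\fc\cong_{qc}\gc$.

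If $q<4$, extend all signatures by zero to the domain $[4]$, and add the unary indicator $\chi$ of $[q]$ to both sets. In any instance, a variable that occurs in a constraint is confined to $[q]$, and every other variable contributes a factor $4$. So the new sets still satisfy $\csp$, and are related by a $4\times4$ quantum permutation matrix $\U$. The equation $\U\chi=\chi$ and \eqref{eq:perm} force $u_{xy}=0$ when exactly one of $x,y$ lies in $[q]$. The $[q]\times[q]$ block of $\U$ is then a quantum isomorphism from $\fc$ to $\gc$.

Finally, suppose all arities are at most $2$. For each $i$, choose a polynomial $p$ with $p(z)=\overline z$ at all values of $F_i$ and $G_i$. Placing $k$ copies of a unary or binary constraint on the same variables is planar, and realizes its $k$th entrywise power. So entrywise application of $p$ realizes $(\overline{F_i},\overline{G_i})$. In arity at most $2$, reflection is a rotation. Hence $(F_i^\dagger,G_i^\dagger)$ is realizable, and Corollary~\ref{cor:main}(b) applies.
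\end{proof}

\subsection{Planar Holant on the Boolean domain}

For $x_1,\dots,x_6\in\{0,1\}$, two of $x_1,x_3,x_5$ are equal, so
\[
\det\big([x_{2a-1}=x_{2b}]\big)_{a,b=1}^3=0.
\]
The six terms of this determinant are the matchings of the odd points with the even points of a hexagon. Five of them have no crossing. The sixth is $[x_1=x_4][x_2=x_5][x_3=x_6]$, which is therefore the signature of a planar quantum gadget. (It is the half-liberated crossing of~\cite{BS}.) Attaching it to inputs $j,j+1,j+2$ of a signature exchanges inputs $j$ and $j+2$. These exchanges generate all parity-preserving permutations. Consequently, every $GL_2(\CC)$ network is a planar quantum gadget.

\begin{proof}[Proof of Theorem~\ref{thm:holant}(a)]
By Lemma~\ref{lem:forward} and continuity, the value of a planar grid is constant on the closure of an $O_2(\CC)$-orbit. Together with another use of Lemma~\ref{lem:forward}, this proves the ``if'' direction.

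Assume $\fc\equiv\gc$. Choose $\fc'$ in the closure of $O_2(\CC)\fc$ to minimize $\sum_i\|F_i'\|^4$, and choose $\gc'$ in the same way. Then $\fc'\equiv\gc'$. Put $X_i=F_i'\otimes F_i'$, and let $\widetilde X_i$ be $X_i$ rotated by one input. Let $X$ be the tuple of all $X_i$ and $\widetilde X_i$, and define $Y$ from $\gc'$ likewise.

We check that $X$ is critical for $GL_2(\CC)$. A matrix $A$ in the Lie algebra acts by $A$ on odd inputs and by $-A^\top$ on even inputs. Rotation exchanges these two classes, so $\langle A\cdot\widetilde X_i,\widetilde X_i\rangle=\langle(-A^\top)\cdot X_i,X_i\rangle$. Therefore
\[
\langle A\cdot X,X\rangle=\sum_i\langle B\cdot X_i,X_i\rangle,\qquad B=A-A^\top .
\]
Suppose $A$ is Hermitian. Then $B$ is Hermitian and antisymmetric, so it acts by $B$ on every input, and $e^{tB}\in O_2(\CC)$. The sum above is half the derivative of $\sum_i\|e^{tB}F_i'\|^4$ at $t=0$, which is zero by minimality. Hermitian matrices span the Lie algebra, so $X$ is critical. The same holds for $Y$.

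Networks are planar quantum gadgets, so all invariant polynomials agree on $X$ and $Y$. By Lemma~\ref{lem:KN} and (I3), each pair $\big((F_i')^\dagger\otimes(F_i')^\dagger,\ (G_i')^\dagger\otimes(G_i')^\dagger\big)$ is realizable from $(\fc',\gc')$. Contracting one tensor factor with $F_i'$ along nested wires gives $\|F_i'\|^2(F_i')^\dagger$. Contracting the other as well gives the scalar $\|F_i'\|^4$, so $\|F_i'\|=\|G_i'\|$. If this norm is nonzero, dividing by its square realizes $\big((F_i')^\dagger,(G_i')^\dagger\big)$. If it is zero, this pair is $(0,0)$. Theorem~\ref{thm:main} now gives $\U\fc'=\gc'$.
\end{proof}

\section{Vanishing Signatures on Larger Domains}\label{sec:large}

The counterexamples are tensor products of unary signatures, ordered so that an instance of nonzero value would violate Euler's formula. This is the curvature count of small cancellation theory~\cite[Chapter V]{LS}; the underlying groups in the two main examples are $\ZZ_2*\ZZ_3$ and $\ZZ*\ZZ_2$. None of the counts depends on whether inputs run clockwise or counterclockwise.

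To control the quantum orbit we use the following device. For a nonzero signature $F_0$, let
\[
\fc(F_0)=\{F_0,\ F_0\otimes\delta_1,\ \dots,\ F_0\otimes\delta_q\}.
\]
We call the added last input a \emph{pin}.

\begin{lemma}\label{lem:pin}
If $\U$ is an algebraic quantum orthogonal matrix and $\U\fc(F_0)$ is scalar-valued, then all entries of $\U$ are scalars.
\end{lemma}

\begin{proof}
Let $G_0$ and $G_j$ be the images of $F_0$ and $F_0\otimes\delta_j$. Since tensor powers of $\U$ are invertible, $G_0(\vx)\ne0$ for some $\vx$. Then $G_j(\vx,k)=G_0(\vx)\,u_{kj}$ for all $j$ and $k$.
\end{proof}

\subsection{Planar \#CSP}

\begin{proof}[Proof of Theorem~\ref{thm:csp}(b)]
Let $\omega=e^{2\pi i/3}$, and put
\[
\alpha=(1,-1,0,0,0,\dots),\qquad\gamma=(0,0,1,\omega,\omega^2,\dots),\qquad F_0=(\alpha\otimes\gamma)^{\otimes12},
\]
where the omitted entries are zero. Let $\fc=\fc(F_0)$. A complex matrix satisfying the quantum permutation relations is a permutation matrix, so the last assertion of (b) follows from Lemma~\ref{lem:pin}. It remains to show that every planar instance with $c\ge1$ constraints has value zero.

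Suppose one does not. Label each edge of its incidence graph by the tensor factor that receives it. The value of the instance is a product over the variables. The factor of a variable is the sum, over the domain, of the entrywise product of the labels on its edges.

The supports of $\alpha$ and $\gamma$ are disjoint, so no variable has both labels. At most $c$ variables meet a pin. Every other non-isolated variable has a positive even number of $\alpha$-edges, or a positive number of $\gamma$-edges divisible by $3$.

Delete the pin edges, and then the isolated variables. What remains is a plane bipartite multigraph with $c$ constraint vertices, $24c$ edges, and at most
\[
c+\frac{12c}{2}+\frac{12c}{3}=11c
\]
variables. The labels alternate around each constraint vertex, so consecutive edges there lead to different variables. Thus every facial walk has length at least $4$, and there are at most $12c$ facial walks. Euler's formula, summed over the components, gives
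\[
2\le(c+11c)-24c+12c=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}(c)]
Let the domain consist of three copies of $\ZZ_6$. Let $\gamma_j(x)=e^{2\pi ix/6}$ on the $j$th copy and $0$ elsewhere, and put $F=\gamma_1\otimes\gamma_2\otimes\gamma_3$. Consider an instance with $c\ge1$ constraints and nonzero value, and delete its isolated variables. As above, each variable meets only one of the three labels, and its degree is divisible by $6$. So the incidence graph is simple and bipartite, with $3c$ edges and at most $c+c/2$ vertices. If it were planar, it would have at most $2(c+c/2)-4=3c-4$ edges.
\end{proof}

\subsection{Planar Holant}

\begin{proof}[Proof of Theorem~\ref{thm:holant}(b)]
Let $\xi=(1,i,0,\dots,0)$ and $\eta=\delta_3$, and put
\[
F_0=(\xi\otimes\xi\otimes\eta\otimes\overline\xi\otimes\eta\otimes\overline\xi\otimes\eta)^{\otimes4},\qquad\fc=\fc(F_0).
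\]
Label each half-edge of a grid by its tensor factor. The value of a grid without vertexless loops is the product, over the edges, of the bilinear dot product of the two labels. Among $\xi$, $\overline\xi$ and $\eta$, the only nonzero products are $\xi\cdot\overline\xi=2$ and $\eta\cdot\eta=1$.

Suppose a connected planar grid with at least one vertex has nonzero value. A \emph{corner} is a pair of consecutive half-edges at a vertex, and each corner lies in one face. Call a corner \emph{special} if it contains a pin, \emph{light} if both its labels are $\xi$, and \emph{heavy} otherwise. By the form of $F_0$, a heavy corner has exactly one label $\eta$.

Consider a face with no special corner. Its corners are not all light, since $\xi\cdot\xi=0$. Each edge along it has zero or two ends labeled $\eta$, so its number of heavy corners is even. It therefore has at least two. Let $h_v$ and $s_v$ count the heavy and special corners at $v$. The number of faces is at most $\sum_v(h_v/2+s_v)$, so Euler's formula gives
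\[
2\le\sum_v\Big(1-\frac{\deg v}{2}+\frac{h_v}{2}+s_v\Big).
\]
For a vertex assigned $F_0$ we have $(\deg v,h_v,s_v)=(28,24,0)$, and the summand is $-1$. For a vertex with a pin the triple is $(29,23,2)$, and the summand is $0$. This contradiction proves $\fc\equiv0$.

By Lemma~\ref{lem:pin}, the quantum orbit of $\fc$ is $O_q(\CC)\fc$, which does not contain $0$. To see that it is closed, suppose $g_t\fc\to\gc$ with $g_t\in O_q(\CC)$. Contract the inputs of $F_0$ in pairs, ignoring planarity, so that each $\xi$ meets a $\overline\xi$ and each $\eta$ meets an $\eta$. This is a continuous $O_q(\CC)$-invariant function with value $2^8$ at $F_0$. Hence the limit $G_0$ of $g_tF_0$ has a nonzero value $G_0(\vx)$. The entries
\[
(g_t)_{kj}=\frac{\big(g_t(F_0\otimes\delta_j)\big)(\vx,k)}{(g_tF_0)(\vx)}
\]
then converge. The limit matrix $g$ lies in $O_q(\CC)$, and $\gc=g\fc$.
\end{proof}

\begin{remark}
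Two-sidedness cannot be omitted from Corollary~\ref{cor:main}(a), even for real signatures. Let $F=(\delta_1\otimes\delta_2\otimes\delta_3)^{\otimes2}$, with all inputs counterclockwise. In a grid of nonzero value, the edge values increase by $1$ modulo $3$ at each step around a face, so every face has length at least $3$. No $6$-regular plane multigraph has this property, and hence $\{F\}\equiv0$.
\end{remark}

\begin{remark}
Beyond the thresholds of Theorems~\ref{thm:csp} and~\ref{thm:holant}, we have shown that neither quantum orbits nor their closures describe planar indistinguishability of arbitrary complex sets. We do not have a replacement which covers all such sets. By Theorem~\ref{thm:field}, each indistinguishability class contains at most one quantum orbit of nonvanishing sets. We do not know whether it always contains one.
\end{remark}

\end{document}
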